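\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathbf i}
\newcommand{\st}{\mathsf t}
\newcommand{\su}{\mathsf s}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\stm}[2]{\vskip .25cm\noindent{\bf #1.} {\it #2}\par}
\newcommand{\pf}{\vskip .2cm\noindent{\it Proof. }}
\newcommand{\eop}{\hfill$\Box$\par}
\begin{document}

\begin{center}
{\Large\bf Idempotents for Birman--Murakami--Wenzl algebras\\[.3cm]
at non-generic parameters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The fusion procedure of Isaev, Molev and Ogievetsky for $BMW_n(q,\nu)$ is extended beyond generic parameters. For all $q$ and $\nu$, iterated residues of the fusion function are the projectors onto the joint generalized eigenspaces of the Jucys--Murphy elements. Whenever the Hecke quotient is semisimple (in characteristic $\neq2$), a closed formula gives a complete system of pairwise orthogonal minimal idempotents for every value of $\nu$, including those for which the algebra is not semisimple. The same is obtained for Brauer algebras.
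\end{abstract}

\section{Introduction}

The Birman--Murakami--Wenzl (BMW) algebra $BMW_n(q,\nu)$ of \cite{BW,Mu} acts on the $n$-th tensor power of the vector representation of an orthogonal, symplectic or orthosymplectic quantum group. To split this tensor power explicitly one needs minimal idempotents of the algebra. In this situation $\pm\nu$ is an integer power of $q$, and for such $\nu$ the algebra is not semisimple once $n$ is large \cite{GW2,RS1}. Formulas for generic parameters therefore do not suffice.

\vskip .2cm
For generic $q$ and $\nu$, Isaev, Molev and Ogievetsky \cite{IMO} obtained the minimal idempotent $E_U$ of an up-down tableau $U$ by evaluating a product of baxterized elements, one variable after another, at the quantum contents of $U$. This {\it fusion procedure} goes back to Jucys \cite{Ju} and Cherednik \cite{Ch}, and its consecutive form is due to Molev \cite{Mo}. There are versions for Brauer \cite{IM}, walled Brauer \cite{BO} and cyclotomic BMW algebras \cite{Cui}. To our knowledge, all existing versions require the Jucys--Murphy elements to separate the tableaux.

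\vskip .2cm
We drop this requirement in two steps. In Section \ref{secF} evaluations are replaced by residues. The resulting formula (Theorem 2) holds over any field and for all $q$ and $\nu$, and the auxiliary constant $c$, which is fixed in \cite{IMO}, becomes a free parameter. It gives the projectors onto the joint generalized eigenspaces of the Jucys--Murphy elements. These need not be minimal, and no polynomial in the Jucys--Murphy elements splits them further.

\vskip .2cm
In Section \ref{secM} we split them. We assume that the Hecke algebra $H_n(q)$ is semisimple and that the characteristic is not $2$; there is no condition on $\nu$. Our main result, Theorem 10, writes each member of a complete system of orthogonal minimal idempotents as an explicit alternating sum of elements $E_V\Omega E_W$, followed by one more evaluation, in the variable $\nu$. Here $\Omega$ is built from baxterized elements, caps, cups and fusion idempotents. For generic $\nu$ the sum has the single term $E_U$. If $H_n(q)$ is not semisimple we have only Theorem 2. We do not obtain minimal idempotents in that case, which contains the corresponding problem for Hecke algebras at roots of unity.

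\vskip .2cm
Several ingredients are borrowed. Summing generic idempotents over a residue class is a method of Murphy \cite{Mur}, generalized in \cite{Ma}; for Temperley--Lieb algebras see \cite{GW1,OR}. The parity condition below appears in the descriptions of blocks in \cite{CDM,RS2}. Decomposition numbers are known for Brauer algebras in characteristic $0$ \cite{CD,Mar} and in characteristic $p>n$ \cite{Sh}, and for BMW algebras in the cases treated in \cite{RSo}. Our open and closed coordinates are modelled on the cups and circles in the graded theory of Brauer-type algebras \cite{BS,ES}, and our degree of a tableau is the analogue of that of Li \cite{Li}. For recent categorical versions of this theory see \cite{BSW,GRS}. Lemmas 5 and 6 adapt known arguments \cite{CH,En,RS1}. What we add is the formula for the idempotents, with a proof that does not use decomposition numbers or gradings.

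\vskip .2cm
Section \ref{secB} gives both theorems for Brauer algebras.

\section{Birman--Murakami--Wenzl algebra}

\paragraph{1. Definition and tangles.}
Let $q$, $\nu$ and $z=q-q^{-1}$ be invertible elements of a commutative ring. The algebra $A_n=BMW_n(q,\nu)$ has invertible generators $T_1,\dots,T_{n-1}$, subject to the braid relations and to
\[
\kappa_kT_k=T_k\kappa_k=\nu\kappa_k,\qquad
\kappa_kT_l^{\pm1}\kappa_k=\nu^{\mp1}\kappa_k\quad(|k-l|=1),
\]
where $\kappa_k=1-(T_k-T_k^{-1})/z$. One has $\kappa_k^2=\delta\kappa_k$ with $\delta=(q^{-1}+\nu)(q-\nu)/(\nu z)$.

We use the description of $A_n$ by tangles \cite{MW}. Let $\Hom(m,k)$ be the module of framed tangles from $m$ points to $k$ points, modulo the Kauffman skein relations. Then $\Hom(k,k)=A_k$, the inclusion $A_{k-1}\subset A_k$ is the juxtaposition $f\mapsto f\otimes1$, and $\kappa_1=\cup\circ\cap$ with $\cap\in\Hom(2,0)$, $\cup\in\Hom(0,2)$. Turning tangles over is a contravariant involution $*$, which fixes $T_k$ and exchanges $\cap$ and $\cup$.

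The module $\Hom(m,k)$ has a basis indexed by Brauer diagrams, independent of the ground ring. Let $J(m,k)$ be the span of the morphisms that factor through $m-2$ points. It is spanned by a part of this basis, and $A_m/J(m,m)$ is the Hecke algebra $H_m$. Bending a strand gives bijections
\begin{equation}\label{bend}
\begin{array}{ll}
\Hom(m+1,k-1)\to\Hom(m,k),& F\mapsto(F\otimes1)(1_m\otimes\cup),\\[.3em]
A_m\to\Hom(m+1,m-1),& f\mapsto(1_{m-1}\otimes\cap)(f\otimes1).
\end{array}
\end{equation}

\paragraph{2. Jucys--Murphy elements.}
The elements $y_1=1$, $y_{k+1}=T_ky_kT_k$ commute with each other, $y_k$ commutes with $A_{k-1}$, and $T_k$ commutes with $y_l$ for $l<k$. Moreover
\begin{equation}\label{jm}
T_ky_k=y_{k+1}(T_k-z+z\kappa_k),\qquad y_ky_{k+1}\kappa_k=\nu^2\kappa_k .
\end{equation}
Over a field $\kk$, the eigenvalues of $y_k$ lie in $q^{2\mathbb Z}\cup\nu^2q^{2\mathbb Z}$ \cite{En,IO}. For $\ii=(i_1,\dots,i_n)\in(\kk^\times)^n$ put
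\[
e(\ii)=\prod_{k=1}^n\ \Res_{u=i_k}\frac1{u-y_k}.
\]
This is the projector onto the joint generalized eigenspace with eigenvalues $\ii$. The nonzero $e(\ii)$ are pairwise orthogonal idempotents with sum $1$.

\paragraph{3. Baxterized elements.}
For an arbitrary $c\in\kk$ put
\begin{align*}
T_k(u,v;c)&=T_k+\frac{zu}{v-u}+\frac{zc\nu^2u}{c\nu^2u-v}\,\kappa_k,\\
Q_k(v,u;c)&=T_k+\frac z{cuv-1}+\frac z{1-\nu^{-2}uv}\,\kappa_k .
\end{align*}
For $c=-q^{-1}\nu^{-1}$ these are the elements used in \cite{IMO}. As functions of $v$ over $\kk(u)$, both are regular at every $v=i\in\kk^\times$. So is $T_k(u,v;c)^{-1}$, because $T_k(0,i;c)=T_k$ is invertible.

\section{Fusion procedure for arbitrary parameters}\label{secF}

In this section $\kk$ is any field and $q,\nu,c$ are unrestricted, apart from the invertibility of $q,\nu,z$.

\paragraph{1. Preparatory lemma.}
Put $L_k(u)=(cuy_k-1)(u-y_k)^{-1}$. Following \cite{IMO}, define $\mathcal Y_1(u)=L_1(u)$ and
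\[
\mathcal Y_{k+1}(u_1,\dots,u_k,u)=Q_k(u_k,u;c)\,\mathcal Y_k(u_1,\dots,u_{k-1},u)\,T_k(u,u_k;c)^{-1}.
\]
Fix $\ii\in(\kk^\times)^n$. Let $\mathcal A_k$ consist of the $A_n$-valued rational functions of $u_1,\dots,u_n$ that are regular at $(i_1,\dots,i_k)$ as functions of $u_1,\dots,u_k$ over $\kk(u_{k+1},\dots,u_n)$. Thus $\mathcal A_k\subset\mathcal A_{k-1}$.

\stm{Lemma 1}{$\mathcal Y_k(u_1,\dots,u_k)-L_k(u_k)\in\sum_{l<k}(u_l-y_l)\mathcal A_{k-1}$.}

\pf Fix $l<k$ and write $u=u_k$, $v=u_l$, $y=y_l$, $y'=y_{l+1}$, $T=T_l$, $\kappa=\kappa_l$. We claim that
\begin{equation}\label{key}
(u-y')\,Q_l(v,u;c)\,(cuy-1)-(cuy'-1)\,T_l(u,v;c)\,(u-y)\in(v-y)\mathcal A_{k-1}.
\end{equation}
For each scalar coefficient $\phi(v)$ of $Q_l$ or $T_l$, the element $\phi(y)$ is defined over $\kk(u)$, and $\phi(v)-\phi(y)\in(v-y)\mathcal A_{k-1}$. Since $y$ commutes with $y'$, we may replace $\phi(v)$ by $\phi(y)$, written to the left of $\kappa$. By (\ref{jm}) we may also replace $\nu^2y^{-1}$ by $y'$ to the left of $\kappa$. The two terms of (\ref{key}) become
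\begin{align*}
&(u-y')\Bigl(T(cuy-1)+z+\frac{zy'}{y'-u}\,\kappa\,(cuy-1)\Bigr),\\
&(cuy'-1)\Bigl(T(u-y)-zu+\frac{zcuy'}{cuy'-1}\,\kappa\,(u-y)\Bigr).
\end{align*}
By the first relation in (\ref{jm}), both are equal to
\[
(u-y')(cuy'-1)(T-z)+zy'\bigl((cu^2-cuy'+1)\kappa-cu\,\kappa y\bigr).
\]
This proves (\ref{key}), and hence
\[
Q_l(v,u;c)\,L_l(u)\,T_l(u,v;c)^{-1}-L_{l+1}(u)\in(v-y)\mathcal A_{k-1}.
\]
Apply this for $l=1,\dots,k-1$ in turn, using that $Q_l$ commutes with $y_1,\dots,y_{l-1}$. \eop

\paragraph{2. Fusion procedure.}
Our fusion function is
\[
\Phi(u_1,\dots,u_n)=\Bigl(\prod_{k=1}^n\frac1{cu_k^2-1}\Bigr)\,
\mathcal Y_1(u_1)\,\mathcal Y_2(u_1,u_2)\cdots\mathcal Y_n(u_1,\dots,u_n).
\]

\stm{Theorem 2}{Suppose that $ci_k^2\ne1$ for all $k$ (for instance, $c=0$). Then
\[
e(\ii)=\Res_{u_n=i_n}\cdots\Res_{u_1=i_1}\Phi(u_1,\dots,u_n).
\]}

\pf Mark division by $cu_k^2-1$ with a tilde. Then
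\[
\tilde L_k=\frac1{u_k-y_k}-\frac{cu_k}{cu_k^2-1},
\]
and the last term is regular at $u_k=i_k$. For $G\in\mathcal A_k$ let
$\mathcal E_k(G)=\Res_{u_k=i_k}\cdots\Res_{u_1=i_1}\tilde L_1\cdots\tilde L_kG$.
The map $\mathcal E_k$ vanishes on $(u_l-y_l)\mathcal A_k$ for $l\le k$, since the factor $u_l-y_l$ removes the pole in $u_l$. We show by induction that
\[
\Res_{u_k=i_k}\cdots\Res_{u_1=i_1}\tilde{\mathcal Y}_1\cdots\tilde{\mathcal Y}_k\,G=\mathcal E_k(G)
\qquad(G\in\mathcal A_k).
\]
As $\tilde{\mathcal Y}_kG\in\mathcal A_{k-1}$, the first $k-1$ residues give $\mathcal E_{k-1}(\tilde{\mathcal Y}_kG)$. By Lemma 1 this equals $\mathcal E_{k-1}(\tilde L_kG)$, whose residue at $u_k=i_k$ is $\mathcal E_k(G)$. Finally, $\mathcal E_n(1)=e(\ii)$. \eop

\vskip .2cm
If the $y_k$ are diagonalizable, the pole met at each stage is at most simple, and the residues are evaluations. For generic parameters and $c=-q^{-1}\nu^{-1}$ we thus recover \cite[Theorem 2]{IMO}. The equality $y_1=1$ was not used, so the proof applies also to cyclotomic BMW algebras.

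\section{Minimal idempotents}\label{secM}

In this section $n\ge2$, the characteristic of $\kk$ is not $2$, and the order $\ell\le\infty$ of $q^2$ satisfies $\ell>n$. The last condition says that $H_n(q)$ is semisimple. We fix any $\nu_0\in\kk^\times$ and regard $\nu$ as a variable. Put
\[
\ve=\nu^2-\nu_0^2,\qquad \OO=\kk[[\nu-\nu_0]],\qquad \KK=\kk((\nu-\nu_0)),
\]
and let $\ord$ be the order of vanishing at $\nu_0$, so that $\ord\ve=1$. The symbols $A_k$ and $\Hom$ now refer to the ground ring $\OO$, and their elements are called {\it regular}. Our aim is to decompose the unit of $BMW_n(q,\nu_0)=A_n/\ve A_n$.

\paragraph{1. Up-down tableaux.}
A {\it tableau} of length $k\le n$ is a sequence $U=(\Lambda_1,\dots,\Lambda_k)$ of Young diagrams, each obtained from the previous one by adding or removing a box, with $\Lambda_0=\varnothing$. Its shape is $\Lambda_k$, and $U_l$ is its initial segment of length $l$. Put $\tau_l=0$ if step $l$ adds a box and $\tau_l=1$ if it removes one. A tableau without removals is {\it standard}. The content $d$ of a box is its column number minus its row number. The {\it quantum content} of a step is $b=q^{2d}$ for an addition and $b=\nu^2q^{-2d}$ for a removal.

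We need the following facts about the algebras over $\kk(\nu)$, and hence over $\KK$; see \cite{BB,LR,We}, and \cite{GW2,RS1} for finite $\ell$.

\vskip .1cm
(a) The tangle category on at most $n$ points is split semisimple, with simple objects $X_\lambda$. For $|\lambda|<n$, the object $X_\lambda\otimes1$ is the sum of the $X_\mu$ with $\mu$ one step away from $\lambda$. Iterating this gives minimal idempotents $E_U=E_U^*$ with image $X_{\Lambda_k}$, and $y_lE_U=b_lE_U$. The quantum contents determine $U$, so $E_U=e(b_1,\dots,b_k)$ is given by Theorem 2.

(b) For standard $\st$ with $m$ boxes, the $E_\st$ map to the seminormal idempotents of $H_m$, which do not depend on $\nu$. A morphism from $m$ points lies in the span of $J(m,k)$ if and only if it kills all these $E_\st$.

(c) One has $(1\otimes\cap)(E_U\otimes1)(1\otimes\cup)=w(\Lambda_{k-1},\Lambda_k)E_{U_{k-1}}$, where $w(\lambda,\mu)$ is the quantum dimension of $X_\mu$ divided by that of $X_\lambda$. If the step $\lambda\to\mu$ has quantum content $b$, then
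\begin{equation}\label{w}
w(\lambda,\mu)=\frac{(b+\nu q)(b-\nu q^{-1})}{z\nu b^2}\prod_{b'}\frac{b-\nu^2/b'}{b-b'},
\end{equation}
where $b'$ runs over the quantum contents of the other steps from $\lambda$. (This is a residue of the generating function in \cite[Proposition 2]{IO}; see also \cite{BB}.) Further, $E_U\kappa_{k-1}E_U=w(\Lambda_{k-2},\Lambda_{k-1})E_U$ if $\Lambda_k=\Lambda_{k-2}$, and $\kappa_{k-1}E_U=0$ otherwise.

\paragraph{2. Residues and classes.}
The {\it residue} of a box is $q^{2d}$. The residue $i_l$ of step $l$ is the value of $b_l$ at $\nu=\nu_0$. Put $\bar r=\nu_0^2/r$. A step of residue $i$ either adds a box of residue $i$ or removes a box of residue $\bar i$. If $N_r(\lambda)$ is the number of boxes of residue $r$, then
\begin{equation}\label{N}
N_r(\Lambda_k)=\sum_{l\le k,\ i_l=r}(1-\tau_l)-\sum_{l\le k,\ i_l=\bar r}\tau_l .
\end{equation}
Hence $N_r-N_{\bar r}$ depends only on the residue sequence. Let $h_r(\lambda)$ be the number of addable boxes of residue $r$ minus the number of removable ones. With $[\,\cdot\,]$ denoting the indicator of a condition,
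\[
h_r=[r=1]+N_{q^{-2}r}+N_{q^2r}-2N_r .
\]
So the number $\chi=h_i(\Lambda_{k-1})-h_{\bar i}(\Lambda_{k-1})$, attached to a step $k$ of residue $i$, also depends only on the residue sequence.

The addable and removable boxes of $\lambda$ have distinct contents, which differ by at most $|\lambda|+1$. For $|\lambda|<n$ their residues are therefore distinct, and $h_r\in\{0,\pm1\}$. Two boxes of the same kind differ in content by at least $2$, so
\begin{equation}\label{edge}
h_r(\lambda)=h_{q^2r}(\lambda)\ne0\quad\mbox{and}\quad|\lambda|<n
\quad\Longrightarrow\quad|\lambda|=n-1\quad\mbox{and}\quad h_r(\lambda)=1 .
\end{equation}

We call the residues $\nu_0q^{-1}$ and $-\nu_0q$ {\it special}. One has $\bar i=q^{\pm2}i$ if and only if $i$ or $\bar i$ is special, and the four such residues are distinct.

Two tableaux belong to the same {\it class} if they have the same residue sequence and, at each step $l$ with $i_l$ special, the same parity of $N_{i_l}(\Lambda_l)$. We write $C(U)$ for the class of $U$. For a class $C$, let $C_\mu$ be its set of tableaux of shape $\mu$, and put
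\[
e_C=\sum_{U\in C}E_U .
\]

\stm{Lemma 3}{Fix a residue sequence, and consider the shapes of all tableaux whose residue sequences are initial segments of it. On these diagrams each function $a_r=N_r-N_{q^2r}$ takes one value or two consecutive values, and the numbers $a_r$ determine the diagram. If $j$ is special, the residues $j$ and $\bar j$ alternate in the sequence.}

\pf Let $I$ be the largest interval of integers containing $0$ such that $q^{2d}$ occurs in the sequence for all $d\in I$. Then $|I|\le n<\ell$, and all boxes in question have contents in $I$. So a residue determines the content, and adjacent residues come from adjacent contents. Thus $a_r$ is either zero or the difference of the lengths of two fixed adjacent diagonals. Such a difference takes at most two consecutive values. Some power of $q^2$ is not represented in $I$, so the $a_r$ determine the $N_r$ and hence all diagonals.

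Finally, $N_j-N_{\bar j}$ is one of the $\pm a_r$. It goes up by $1$ at each step of residue $j$, goes down by $1$ at each step of residue $\bar j$, and is otherwise unchanged. \eop

\stm{Lemma 4}{For a step $\lambda\to\mu$ of residue $i$ with $|\lambda|<n$, one has $\ord w(\lambda,\mu)=-g$, where
\[
g=\chi-1-[\,i\mbox{ is special}\,]+[\,i=\bar i\,].
\]}

\pf The factors in (\ref{w}) vanish at most to first order. The factor before the product vanishes exactly when $i$ is special.

For an addition, a numerator in the product vanishes only for another addable box of residue $\bar i$, and a denominator only for a removable box of residue $\bar i$. The product has order $h_{\bar i}-[i=\bar i]$, and $h_{\bar i}=1-\chi$.

For a removal, a numerator vanishes only for another removable box of residue $i$, and a denominator only for an addable box of residue $i$. The order is $-h_i-[i=\bar i]$, and $h_i=\chi-1$. \eop

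\vskip .2cm
The {\it degree} of a tableau is
\[
\deg U=\sum_l\tau_lg_l=\sum_{l:\ \tau_l=1}\ord w(\Lambda_l,\Lambda_{l-1}).
\]

\paragraph{3. Indecomposable summands.}
We view regular idempotents $P\in A_k$, $k\le n$, as objects of the idempotent completion of the tangle category over $\OO$. The Krull--Schmidt theorem holds there, since $\OO$ is complete. We say that a shape $\mu$ {\it occurs} in $P$ if $X_\mu$ is a summand of $P$ over $\KK$. Shapes are compared by their numbers of boxes.

Let $\st$ be a standard tableau of shape $\mu$, with $m=|\mu|$. Put
\[
\Delta_\mu(k)=\Hom(m,k)E_\st,\qquad f^*f'=\langle f,f'\rangle E_\st .
\]
By (b), $A_m$ acts on the shapes of size $m$ through $H_m$, which is a product of matrix algebras over $\OO$ with matrix units $E_{\su\st}$. Hence the form has values in $\OO$. Right multiplication by a matrix unit shows that another choice of $\st$ changes the form only by a unit factor.

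\stm{Lemma 5}{For each $\mu$ there is an indecomposable object $R(\mu)$ in which $\mu$ occurs once and all other shapes are smaller. Every object is a direct sum of such objects. If $P=P^*\in A_k$, the multiplicity of $R(\mu)$ in $P$ is the rank modulo $\ve$ of the form on $P\Delta_\mu(k)$.}

\pf Let $R(\mu)\in A_m$ be a primitive idempotent lifting the image of $E_\st$ in $H_m$. Every primitive idempotent of $A_m$ with nonzero image in $H_m$ is isomorphic to one of these. One with zero image lies in $J(m,m)$, so it is a summand of a sum of copies of the object $1_{m-2}$. Induction on $m$ gives the first two assertions.

The multiplicity of $R(\mu)$ in $P$ is the rank of the composition pairing
\[
\Hom(P,R(\mu))\times\Hom(R(\mu),P)\to\End R(\mu)/\mathrm{rad}=\kk .
\]
The projection to $\kk$ is the action on $E_\st$ taken modulo $\ve$. This gives the last assertion. \eop

\vskip .2cm
In particular, if $\mu$ is a largest shape in $P$, then $R(\mu)$ and $X_\mu$ have the same multiplicity in $P$. When $P=P^*$, the Gram determinant of $P\Delta_\mu(k)$ is then a unit.

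\stm{Lemma 6}{If $e_C$ is regular, the Gram determinant of $e_C\Delta_\mu(k)$ has order $\sum_{U\in C_\mu}\deg U$.}

\pf Over $\KK$, the space $\Delta_\mu(k)$ is the orthogonal sum of the images of maps $\iota_\lambda$ defined on $\Delta_\lambda(k-1)$, where $\lambda$ is one step away from $\mu$. If $\lambda\subset\mu$, take $\st$ ending with the box $\mu\setminus\lambda$ and put $\iota_\lambda f=(f\otimes1)E_\st$. This preserves the form. If $\lambda\supset\mu$, use the extension $(\st,\lambda)$ of $\st$ and put $\iota_\lambda f=(f\otimes1)(1_m\otimes\cup)$. By (c), this multiplies the form by $w(\mu,\lambda)$. We claim that there is an exact sequence of lattices
\begin{equation}\label{ex}
0\to\bigoplus_{\lambda\subset\mu}\iota_\lambda\Delta_\lambda(k-1)\to\Delta_\mu(k)
\to\bigoplus_{\lambda\supset\mu}\iota_\lambda\Delta_\lambda(k-1)\to0,
\end{equation}
in which the second map is the orthogonal projection.

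The first sum is clearly contained in $\Delta_\mu(k)$. Write $f\in\Hom(m,k)$ as $(F\otimes1)(1_m\otimes\cup)$, using (\ref{bend}). The component of $fE_\st$ at $\lambda\supset\mu$ is $\iota_\lambda(FE_{(\st,\lambda)})$. The seminormal idempotents of $H_{m+1}$ lift to $A_{m+1}$, so these components can be prescribed independently. This gives surjectivity.

Suppose that all these components vanish. Multiply $f$ on the right by a regular lift of the Hecke idempotent of $\st$; this does not change $fE_\st$. Now $F$ kills all standard idempotents of size $m+1$, so $F\in J(m+1,k-1)$. (For $m=k$ this is automatic.) By the second bijection in (\ref{bend}), $f$ is a sum of terms $(f'\otimes1)f''$ with $f'\in\Hom(m-1,k-1)$ and $f''\in A_m$. Since $f''E_\st\in\sum_\su\OO E_{\su\st}$, the element $fE_\st$ lies in the first sum. This proves (\ref{ex}).

By induction on $k$ we obtain orthogonal vectors $f_U=E_Uf_U$ with $\ord\langle f_U,f_U\rangle=\deg U$. We also obtain an $\OO$-basis of $\Delta_\mu(k)$ of the form $m_U=f_U+(\mbox{earlier }f_V)$, for a suitable ordering of the tableaux. Comparing leading terms shows that the $e_Cm_U$, $U\in C_\mu$, form a basis of $e_C\Delta_\mu(k)$. This basis is unitriangular in the $f_U$. \eop

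\paragraph{4. Parity.}
The next lemma is the reason for the parity condition in the definition of a class.

\stm{Lemma 7}{The idempotent $e_C$ is regular for every class $C$.}

\pf By Hensel's lemma, the sum of the spectral projectors of $y_l$ for the eigenvalues with a given residue is regular. Hence so is the sum $e_\ii$ of all $E_U$ with residue sequence $\ii$. It suffices to show that, when $\ii$ ends with a special residue $j$, the parity of $N_j$ is constant on each indecomposable summand of $e_\ii$. The parity projectors are then regular, and $e_C$ is a product of these and of $e_\ii$.

In a diagram of size at most $n$, the boxes of residues $j$ and $\bar j$ fill two adjacent diagonals. They form a zigzag in which the residues alternate, and only its last box can be removable. Call the diagram {\it terminal} if this zigzag is empty or ends with residue $j$. A step of residue $j$ always produces a terminal diagram. So it is enough to prove, by induction on $k=|\lambda|$:
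\begin{center}
if $\lambda$ is terminal and $\mu$ occurs in $R(\lambda)$, then $N_j(\mu)\equiv N_j(\lambda)\pmod2$.
\end{center}
Suppose that $\lambda$ is obtained from $\lambda^-$ by adding some boxes. By Lemma 5, $R(\lambda)$ is a summand of the idempotent $P$ obtained from $R(\lambda^-)$ by adding strands and projecting onto the residues of these boxes.

If $\lambda$ has a removable box outside the zigzag, remove it to get $\lambda^-$. The step does not affect $N_j$, and induction applies. Otherwise $\lambda$ is empty or is a rectangle whose corner has residue $j$. If the rectangle has no box of residue $\bar j$, take $\lambda^-=\varnothing$. The residue sequence then contains $j$ once and does not contain $\bar j$, which forces $N_j(\mu)=1$.

In the remaining case remove the last two boxes of the zigzag. The resulting $\lambda^-$ is terminal and has an addable box of residue $\bar j$. It has no removable box of residue $j$, because the diagonal neighbour of the corner, if present, still has a box below it or to its right. By (\ref{edge}) it has no addable box of residue $j$. So the step of residue $\bar j$ has $\chi=1$, and this holds for all shapes $\mu^-$ in $R(\lambda^-)$, since they share a residue sequence. Each $\mu^-$ therefore admits exactly one such step $\mu^-\to\mu'$, and $w(\mu^-,\mu')$ is a unit by Lemma 4.

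The simple summands of $P$ over $\KK$ correspond to paths $\mu^-\to\mu'\to\mu$. By (c), the regular element $G=P\kappa_{k-1}P$ acts on them diagonally: by the unit $w=w(\mu^-,\mu')$ if $\mu=\mu^-$, and by $0$ otherwise. Thus $P\prod_w(1-G/w)$ is a regular idempotent consisting of the paths with $\mu\neq\mu^-$, and it contains $R(\lambda)$. Each of these paths has two additions or two removals. So it changes $N_j$ by $\pm1$, as does the path from $\lambda^-$ to $\lambda$. \eop

\paragraph{5. Structure of a class.}
Call $l$ a {\it closing step} of $C$ if two tableaux of $C$ have the same $\Lambda_l$ but different $\Lambda_{l-1}$. Let $\Gamma$ be the set of closing steps and $s=|\Gamma|$. For $V\in C$ put
\[
S(V)=\{l\in\Gamma:\ \mbox{step $l$ of $V$ adds a box}\}.
\]

\stm{Lemma 8}{Every class $C$ has a unique largest shape $\lambda$, and $e_C\cong R(\lambda)^{\oplus2^s}$. For each shape $\mu$ of $C$, the map $S$ is a bijection from $C_\mu$ onto the set of subsets of $\Gamma$. The tableau $U^\circ\in C_\lambda$ with $S(U^\circ)=\varnothing$ has degree $-s$.}

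\pf By {\it spins} we mean the following functions of the shape: the parities of $N_j$ for the two special $j$, and the numbers $a_r$. By (\ref{N}), $a_r+a_{q^{-2}\bar r}$ is constant on a class, and we count these two numbers as one spin. Write $f\doteq f'$ if $f-f'$ is constant (modulo $2$ when a parity is involved).

We shall identify $C$ with a cube having coordinates $t_a\in\{0,1\}$. We say that $t_a$ {\it controls} $f$ if $f\doteq\pm t_a$. We prove the following by induction on the length $k$, the case $k=0$ being trivial.

\vskip .1cm
(A) Each $\tau_l$ and each spin is constant or controlled by a coordinate. Each coordinate is either {\it open}, controlling exactly two spins, or {\it closed}, controlling none.

(B) $\deg=\sum_{\rm open}t_a+\sum_{\rm closed}(2t_a-1)$.

(C) The shape $\lambda$ at which all open coordinates vanish is the unique largest one, and $e_C\cong R(\lambda)^{\oplus2^s}$, where $s$ is the number of closed coordinates.

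\vskip .1cm
By (A) and Lemma 3, two tableaux of $C$ have the same shape exactly when their open coordinates agree. A class containing a standard tableau $\st$ has no other tableau of that size. So for such a class (C) gives $s=0$, and $e_{C(\st)}$ is isomorphic to the object $R$ of the shape of $\st$.

\vskip .1cm
{\it The last step.} Let $C'$ be the class containing the truncations of the tableaux of $C$. Put $i=i_k$, $\tau=\tau_k$ and $h=h_i(\Lambda_{k-1})$. The degree changes by $\tau g$. There are three possibilities for $\chi$. If $\chi=2$, then $h=1$ and both values of $\tau$ are possible. If $\chi=1$, then $\tau=1-h$. If $\chi=0$, the step requires $h=\pm1$, and $\tau=(1-h)/2$.

Let $\alpha=N_{q^{-2}i}-N_i$ and $\beta=N_{q^2i}-N_i$, evaluated at $\Lambda_{k-1}$; primes denote values at $\Lambda_k$. Then $h\doteq\alpha+\beta$. The step affects only these spins and, if $i$ or $\bar i$ is special, one parity. We say that the step is a {\it transport} if $g=0$, the cube is unchanged, and the spins are permuted up to signs and constants. It is a {\it creation} if $g=1$ and $\tau$ is a new coordinate, controlling two spins that were constant. Both kinds of step preserve (A) and (B).

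\vskip .1cm
{\it Case 1: $\bar i=i$.} Here $\chi=0$, $g=0$ and $\alpha\doteq\beta$ is a single spin. So $h\doteq2\alpha$ is never $0$, and $\alpha'=\alpha-h\doteq-\alpha$. This is a transport.

\vskip .1cm
{\it Case 2: $\bar i\ne i,q^{\pm2}i$.} Here $g=\chi-1$, the spins $\alpha$ and $\beta$ are distinct, and $\alpha'\doteq\alpha+\tau$, $\beta'\doteq\beta+\tau$.

If $\chi=2$, Lemma 3 applied to $\alpha'$ and $\beta'$ shows that $\alpha$ and $\beta$ are constant. This is a creation. If $\chi=1$, then $\tau$ is an affine function on the cube with values in $\{0,1\}$, so it is constant or controlled by a coordinate. Also $\alpha'\doteq-\beta$ and $\beta'\doteq-\alpha$. This is a transport. If $\chi=0$, then $g=-1$ and $C$ is the subset $h\ne0$ of $C'$. We call this a {\it cap}.

\vskip .1cm
{\it Case 3: $\bar i=q^{\pm2}i$.} One of $\alpha,\beta$ equals the constant $N_{\bar i}-N_i$; name it $\beta$. Then $h\doteq\alpha$ and $\alpha'\doteq\alpha+\tau$. The affected parity $p$ satisfies $p'\doteq p+\tau$. If $\chi=0$, then $C$ is a single standard tableau by (\ref{edge}), and (A)--(C) are clear.

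Suppose that $\bar i$ is special. By Lemma 3, the previous step with residue $i$ or $\bar i$, if any, had residue $\bar i$. So $p$ is constant on $C'$. For $\chi=2$ we get a creation, with $\tau$ controlling $\alpha'$ and $p'$. For $\chi=1$, the spin $\alpha'$ is constant and $p'\doteq\alpha$, which is a transport.

Suppose that $i$ is special. Then $p'$ is constant on $C$, and $g=\chi-2$. For $\chi=2$, the spin $\alpha$ is constant and $\alpha'\doteq\tau\doteq p$, which is a transport. For $\chi=1$, we have $g=-1$ and $\tau\doteq-\alpha$, and $C$ is the subset of $C'$ on which $p+\tau$ has a prescribed parity. We call this a cap too.

\vskip .1cm
{\it Caps.} A cap involves two spins, $(\alpha,\beta)$ or $(\alpha,p)$, and each is constant or controlled by an open coordinate. One of the following holds.

(i) $\tau$ is constant on $C$. Then $C$ is all of $C'$ or a face $t_a=\mathrm{const}$ with $t_a$ open. The remaining coordinates control the same spins as before.

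(ii) The two spins are controlled by different coordinates $t_a$ and $t_b$. On $C$ each of these equals $\tau$ or $1-\tau$, and both spins become constant after the step. So $t_a$ and $t_b$ merge into one open coordinate, which controls their two other spins.

(iii) Both spins are controlled by one coordinate $t_a\in\{\tau,1-\tau\}$, and both become constant. So $C\cong C'$, and $t_a$ becomes closed.

\vskip .1cm
Thus (A) holds, and each shape of $C$ has $2^s$ tableaux. The closed coordinates contribute zero to the sum of their degrees. By Lemmas 5--7 this sum is nonnegative for every shape and zero for a largest one.

In (i), the degree differs from the expression (B) by a constant, which must therefore be $0$. In (ii), the merged coordinate contributes $t_a+t_b-\tau$, which is $\tau$, $1-\tau$ or $2-3\tau$. The last option would give a negative sum. We take $t_a+t_b-\tau$ as the new coordinate. In (iii), the two values of $t_a$ lead to the same $\Lambda_k$, so $\Lambda_{k-1}$ is larger for $\tau=1$ than for $\tau=0$. By (C) for $C'$, this means $t_a=1-\tau$. The contribution is then $t_a-\tau=2t_a-1$. This proves (B).

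\vskip .1cm
{\it Proof of {\rm(C)}.} By (B) and Lemma 6, the Gram determinant for a shape of $C$ has order $2^s\sum_{\rm open}t_a$. So $\lambda$ is the unique largest shape, $R(\lambda)$ has multiplicity $2^s$ in $e_C$, and every other $R(\mu)$ has multiplicity less than $2^s$.

Suppose that the step is not of type (iii). Then $e_{C'}$ is a sum of $2^s$ isomorphic idempotents of $A_{k-1}$. Whether an extension of a tableau of $C'$ lies in $C$ depends only on its last two diagrams, so $e_C$ commutes with $e_{C'}A_{k-1}e_{C'}$. Hence $e_C$ is also a sum of $2^s$ isomorphic idempotents. All multiplicities are divisible by $2^s$, and those with $\mu\ne\lambda$ vanish.

In type (iii), $\lambda$ has a removable box of residue $i$, and the largest shape $\lambda'$ of $C'$ is $\lambda$ with a box of residue $\bar i$ added. Take a standard $\st$ of shape $\lambda$ and put $\st'=(\st,\lambda')$, which has length less than $k$. The last step of $\st'$ has $\chi=2$, and its residue $\bar i$ is not special. So $|C(\st')|=2|C(\st)|$, and by induction
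\[
|C|=|C'|=2^{s-1}|C(\st')|=2^s|C(\st)| .
\]
Thus $R(\lambda)^{\oplus2^s}$ has as many simple summands over $\KK$ as $e_C$, and (C) follows.

\vskip .1cm
It remains to identify the closed coordinates. A step $l$ of type (iii) produces the closed coordinate $1-\tau_l$. Later steps impose no condition on it, and changing it alters $\Lambda_{l-1}$ but not $\Lambda_l$. At any other step, $\tau_l$ is constant or controlled by a coordinate that is open after the step, so $\Lambda_l$ determines $\Lambda_{l-1}$. Hence the closed coordinates are exactly the $1-\tau_l$ with $l\in\Gamma$. The lemma now follows from (A)--(C). \eop

\paragraph{6. Contraction of a tableau.}
Let $\st(U)$ be the standard tableau that numbers the boxes of the shape of $U$ in the order of their last addition. We define a regular morphism $D_U\in\Hom(k,|\Lambda_k|)$ recursively, starting from $1$. If step $k$ is an addition, put $D_U=D_{U_{k-1}}\otimes1$. Suppose that it removes box number $p$ of $\st(U_{k-1})$, whose boxes have residues $r_1,\dots,r_m$. Then put
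\begin{align*}
D_U&=(1_{m-1}\otimes\cap)\,(BD_{U_{k-1}}\otimes1),\\
B&=T_{m-1}(r_m,r_p;0)\cdots T_{p+1}(r_{p+2},r_p;0)\,T_p(r_{p+1},r_p;0).
\end{align*}
Box $p$ is a corner, so its content differs from that of any later box by at least $2$ and at most $m-1$. Hence $r_l\ne r_p,\,q^{\pm2}r_p$ for $l>p$.

\stm{Lemma 9}{The morphism $\phi=D_UE_U$ satisfies $\phi\phi^*=\gamma E_{\st(U)}$ and $\phi^*\phi=\gamma E_U$, with $\ord\gamma=\deg U$.}

\pf The first identity says that $\phi$ is an isomorphism of simple objects, so it implies the second. We argue by induction, writing $\phi'$ and $\gamma'$ for the data of $U_{k-1}$.

For an addition, the isomorphism $\phi'\otimes1$ matches the unique summands $X_{\Lambda_k}$ of its source and target. So $\gamma=\gamma'$.

For a removal we use the seminormal form of $H_m$. Let the entries $l$ and $l+1$ of a standard $\su$ lie in non-adjacent boxes with residues $v$ and $u$, and let $\su'$ be obtained by exchanging them. Then
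\[
T_l(u,v;0)\,E_\su\,T_l(u,v;0)=\frac{(u-q^2v)(u-q^{-2}v)}{(u-v)^2}\,E_{\su'} .
\]
Hence $\psi=B\phi'$ satisfies $\psi\psi^*=\gamma''E_{\su}$, where $\gamma''/\gamma'\in\kk^\times$ and $\su$ is $\st(U)$ followed by the removed box. The morphism $(1\otimes\cap)(\psi\otimes1)$ maps into the simple object $E_{\st(U)}$. So it kills all summands of $E_{U_{k-1}}\otimes1$ other than $E_U$, and it equals $\phi$. By (c), $\gamma=\gamma''w(\Lambda_k,\Lambda_{k-1})$. \eop

\paragraph{7. Fusion procedure for minimal idempotents.}
Let $C$ be a class of length $n$ with largest shape $\lambda$. We call the tableaux in $C_\lambda$ {\it leading}. With $U^\circ$ as in Lemma 8, put $D=D_{U^\circ}$ and $\st=\st(U^\circ)$. Define $\Omega$ and scalars $\rho_W$, $W\in C$, by
\[
\Omega=e_C\,D^*\,e_{C(\st)}\,D\,e_C,\qquad E_W\Omega E_W=\rho_WE_W .
\]
For a leading $U\in C$ put
\begin{equation}\label{main}
P_U=\sum_{\substack{V,W\in C\\ S(W)\subseteq S(U)\subseteq S(V)}}
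\frac{(-1)^{|S(U)\setminus S(W)|}}{\rho_W}\;E_V\,\Omega\,E_W .
\end{equation}
Only pairs $V,W$ of equal shape contribute. Every idempotent that enters (\ref{main}) is given by the fusion formula of Theorem 2 over $\kk(\nu)$.

\stm{Theorem 10}{Let $\kk$ have characteristic $\ne2$, let $H_n(q)$ be semisimple, and let $\nu_0\in\kk^\times$ be arbitrary. Then all $\rho_W$ are nonzero, and each rational function $P_U$ is regular at $\nu=\nu_0$. The values
\[
P_U\big|_{\nu=\nu_0},\qquad U\mbox{ a leading tableau of length }n,
\]
form a complete system of pairwise orthogonal minimal idempotents of $BMW_n(q,\nu_0)$.}

\pf Fix $C$. The element $\Omega$ is regular by Lemma 7. For $l\in\Gamma$ put $x_l=\nu^2-\bar i_ly_l$, so that
\[
x_lE_V=\ve\,[\,l\in S(V)\,]\,E_V\qquad(V\in C).
\]
For $S\subseteq\Gamma$ define the regular elements
\[
Z_S=\prod_{l\in S}x_l\cdot\Omega\cdot\prod_{l\in\Gamma\setminus S}(x_l-\ve),\qquad
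Z=\sum_{S\subseteq\Gamma}Z_S .
\]
Then
\begin{equation}\label{ZS}
E_VZ_SE_W=(-1)^{s-|S|}\,\ve^s\,[\,S(W)\subseteq S\subseteq S(V)\,]\,E_V\Omega E_W .
\end{equation}
The alternating sum over $S$ vanishes unless $S(V)=S(W)$. By Lemma 8, therefore,
\begin{equation}\label{Z}
Z=\sum_{W\in C}(-1)^{s-|S(W)|}\,\ve^s\rho_W\,E_W .
\end{equation}

We show that $Z$ is invertible in $e_CA_ne_C$. By Lemmas 8 and 9, $\ord\rho_{U^\circ}=-s$. Let $V,W\in C_\lambda$ be such that $S(V)$ and $S(W)$ differ in one element $l$. Let $f$ be the product, over $l'\in\Gamma\setminus\{l\}$, of $x_{l'}$ if $l'\in S(V)$ and of $\ve-x_{l'}$ otherwise. In the irreducible representation $\lambda$, the regular element $f\Omega$ has trace $\ve^{s-1}(\rho_V+\rho_W)$. This lies in $\OO$, so $\ve^s\rho_V\equiv-\ve^s\rho_W$ modulo $\ve\OO$. Starting from $U^\circ$, we find that $\ve^s\rho_W$ is a unit for every $W\in C_\lambda$.

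By Lemma 8, $e_CA_ne_C$ is the algebra of $2^s\times2^s$ matrices over the local ring $\End R(\lambda)$. An element of it is invertible as soon as its determinant on the $\lambda$-component is a unit. So $Z$ is invertible, and all $\rho_W$ are nonzero. Now (\ref{ZS}) and (\ref{Z}) give
\begin{equation}\label{short}
P_U=Z_{S(U)}\,Z^{-1}.
\end{equation}
Thus the $P_U$ are regular, and their sum over $C_\lambda$ is $e_C$.

Each shape occurs at most once in $e_{C(\st)}$, so $\Omega$ has rank at most one in every irreducible representation. For a fixed shape $\mu$, the elements $E_V\Omega E_W/\rho_W$ with $V,W\in C_\mu$ are therefore matrix units, indexed by subsets of $\Gamma$. The identity
\[
\sum_{S'\subseteq Y\subseteq S}(-1)^{|S\setminus Y|}=[\,S=S'\,]
\]
shows that the $P_U$ are nonzero, pairwise orthogonal idempotents. There are $2^s$ of them and $e_C\cong R(\lambda)^{\oplus2^s}$, so each is isomorphic to $R(\lambda)$. Hence $P_UA_nP_U$ is local, and so is its reduction modulo $\ve$. Finally, the $e_C$ are pairwise orthogonal with sum $1$. \eop

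\vskip .2cm
If neither $\nu_0$ nor $-\nu_0$ is an odd power of $q$, no step is special. Then each $e_C$ reduces to an idempotent $e(\ii)$, and (\ref{short}) can be computed directly in $BMW_n(q,\nu_0)$ from Theorem 2.

\stm{Corollary 11}{The generic idempotent $E_U$ is regular at $\nu_0$ if and only if $U$ is alone in its class. A nonzero $e(\ii)\in BMW_n(q,\nu_0)$ is minimal if and only if the tableaux with residue sequence $\ii$ form a single class without closing steps. The simple module attached to $R(\lambda)$ has dimension equal to the number of leading tableaux of shape $\lambda$.}

\pf If $E_U$ is regular, then $R(\lambda)$ is simple over $\KK$, so $C=C_\lambda$. Also $\rho_U\in\OO$, while $\ord\rho_U=-s$. Hence $s=0$ and $C=\{U\}$. The converse is Lemma 7, and the other assertions follow from Theorem 10. \eop

\paragraph{Example 1.}
Let $n=2$. For $\nu_0=q^{-1}$, the tableaux of shapes $(1,1)$ and $\varnothing$ both have residue sequence $(1,q^{-2})$. The residue $q^{-2}$ is special, and the parity puts them in different classes. Indeed, $\kappa_1/\delta$ is regular at $\nu=q^{-1}$. For $\nu_0=q$, the tableaux of shapes $(2)$ and $\varnothing$ form one class, with no closing steps. Both of their idempotents have poles, and (\ref{main}) is their sum.

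\paragraph{Example 2.}
Let $n=3$ and $\nu_0=q$, so that $\delta$ has a simple zero. The residue sequence $(1,q^2,1)$ gives the class consisting of $U^\circ=(\Box,(2),\Box)$ and $U=(\Box,\varnothing,\Box)$, with $\Gamma=\{3\}$. Here $D=1\otimes\cap$, $\Omega=e_C\kappa_2e_C$ and $x_3=\ve E_U=(\ve/\delta)\kappa_1$. At $\nu=q$ we have $\kappa_1^2=0$ and $\kappa_1\kappa_2\kappa_1=\kappa_1$, whence $x_3Z^{-1}=\kappa_1$. With $e=e(1,q^2,1)$, formula (\ref{short}) gives
\[
P_{U^\circ}=e\,\kappa_2\kappa_1,\qquad P_U=e-e\,\kappa_2\kappa_1 .
\]
These minimal idempotents do not commute with $y_2$.

\section{Classical limit}\label{secB}

We now give the corresponding results for the Brauer algebra $\mathcal B_n(\omega)$ over a field of characteristic $\neq2$. Its generators are denoted by $s_k$ and $\kappa_k$, and tangles are replaced by Brauer diagrams.

\paragraph{1. Fusion function.}
The Jucys--Murphy elements \cite{Na} are $y_1=(\omega-1)/2$ and $y_{k+1}=s_ky_ks_k+s_k-\kappa_k$. They satisfy $(y_k+y_{k+1})\kappa_k=0$. As in \cite{IM}, take
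\[
Q_k(v,u)=s_k-\frac{\kappa_k}{u+v},\qquad T_k(u,v)=s_k-\frac1{u-v},
\]
and put $L_k(u)=(u-y_k)^{-1}$. In place of (\ref{key}) one has
\[
(u-y_{k+1})\,Q_k(v,u)-T_k(u,v)\,(u-y_k)=(v-y_k)\Bigl(\frac{\kappa_k}{u+v}+\frac1{u-v}\Bigr).
\]
The proofs of Lemma 1 and Theorem 2 then show that $e(\ii)$ is the iterated residue of $\mathcal Y_1\cdots\mathcal Y_n$, for every $\omega$ and every $\ii\in\kk^n$.

\paragraph{2. Minimal idempotents.}
Suppose that $\kk$ has characteristic $0$ or $p>n$, and put $\ell=\infty$ or $\ell=p$ accordingly. Fix any $\omega_0\in\kk$ and let $\ve=\omega-\omega_0$. Facts (a)--(c) hold over $\kk(\omega)$ \cite{Na,Ru}. A step has content $b=\pm\bigl(d+(\omega-1)/2\bigr)$, with the plus sign for an addition, and (\ref{w}) is replaced by
\[
w(\lambda,\mu)=(2b+1)\prod_{b'}\frac{b+b'}{b-b'} .
\]
A box has residue $d+(\omega_0-1)/2$, and residues are written additively. Thus $q^{\pm2}r$ becomes $r\pm1$ and $\bar r=-r$, and the only special residue is $-1/2$. Lemma 4 follows from the new formula for $w$ by the same count of factors.

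Lemmas 3 and 5--8 use nothing further. In the definition of $D_U$ we take $T_l(u,v)$ for $T_l(u,v;0)$, and in the proof of Theorem 10 we take $x_l=y_l-i_l+\ve/2$. The proofs are otherwise unchanged. Hence formula (\ref{main}), evaluated at $\omega=\omega_0$, gives a complete system of pairwise orthogonal minimal idempotents of $\mathcal B_n(\omega_0)$ for every $\omega_0$.

\begin{thebibliography}{99}
\bibitem{BB} A. Beliakova and C. Blanchet, {\it Skein construction of idempotents in Birman--Murakami--Wenzl algebras}. Math. Ann. {\bf 321} (2001) 347--373.
\bibitem{BW} J. Birman and H. Wenzl, {\it Braids, link polynomials and a new algebra}. Trans. Amer. Math. Soc. {\bf 313} (1989) 249--273.
\bibitem{BSW} J. Brundan, A. Savage and B. Webster, {\it Brauer and iquantum categorification}. arXiv:2610.25922.
\bibitem{BS} J. Brundan and C. Stroppel, {\it Gradings on walled Brauer algebras and Khovanov's arc algebra}. Adv. Math. {\bf 231} (2012) 709--773.
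\bibitem{BO} D. V. Bulgakova and O. Ogievetsky, {\it Fusion procedure for the walled Brauer algebra}. arXiv:1911.10537.
\bibitem{Ch} I. V. Cherednik, {\it A new interpretation of Gelfand--Tzetlin bases}. Duke Math. J. {\bf 54} (1987) 563--577.
\bibitem{CH} J. Comes and T. Heidersdorf, {\it Thick ideals in Deligne's category $\mathrm{Rep}(O_\delta)$}. J. Algebra {\bf 480} (2017) 237--265.
\bibitem{CD} A. Cox and M. De Visscher, {\it Diagrammatic Kazhdan--Lusztig theory for the (walled) Brauer algebra}. J. Algebra {\bf 340} (2011) 151--181.
\bibitem{CDM} A. Cox, M. De Visscher and P. Martin, {\it The blocks of the Brauer algebra in characteristic zero}. arXiv:math/0601387.
\bibitem{Cui} W. Cui, {\it Fusion procedure for cyclotomic BMW algebras}. arXiv:1608.08098.
\bibitem{ES} M. Ehrig and C. Stroppel, {\it Koszul gradings on Brauer algebras}. Int. Math. Res. Not. (2016).
\bibitem{En} J. Enyang, {\it Specht modules and semisimplicity criteria for Brauer and Birman--Murakami--Wenzl algebras}. arXiv:0705.4142.
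\bibitem{GRS} M. Gao, H. Rui and L. Song, {\it Affine and cyclotomic Brauer categorification via $\imath$-Kac--Moody $2$-categories: the half-integral type AIII case}. arXiv:2609.07018.
\bibitem{GW1} F. M. Goodman and H. Wenzl, {\it The Temperley--Lieb algebra at roots of unity}. Pacific J. Math. {\bf 161} (1993) 307--334.
\bibitem{GW2} F. M. Goodman and H. Wenzl, {\it Semisimplicity criteria for algebras with a Jones basic construction}. arXiv:2605.08649.
\bibitem{IM} A. P. Isaev and A. I. Molev, {\it Fusion procedure for the Brauer algebra}. arXiv:0812.4113.
\bibitem{IMO} A. P. Isaev, A. I. Molev and O. V. Ogievetsky, {\it Idempotents for Birman--Murakami--Wenzl algebras and reflection equation}. arXiv:1111.2502.
\bibitem{IO} A. P. Isaev and O. V. Ogievetsky, {\it Jucys--Murphy elements for Birman--Murakami--Wenzl algebras}. arXiv:0912.4010.
\bibitem{Ju} A. Jucys, {\it On the Young operators of the symmetric group}. Lietuvos Fizikos Rinkinys {\bf 6} (1966) 163--180.
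\bibitem{LR} R. Leduc and A. Ram, {\it A ribbon Hopf algebra approach to the irreducible representations of centralizer algebras}. Adv. Math. {\bf 125} (1997) 1--94.
\bibitem{Li} G. Li, {\it A KLR grading of the Brauer algebras}. arXiv:1409.1195.
\bibitem{Mar} P. Martin, {\it The decomposition matrices of the Brauer algebra over the complex field}. Trans. Amer. Math. Soc. {\bf 367} (2015).
\bibitem{Ma} A. Mathas, {\it Seminormal forms and Gram determinants for cellular algebras}. J. Reine Angew. Math. {\bf 619} (2008) 141--173.
\bibitem{Mo} A. I. Molev, {\it On the fusion procedure for the symmetric group}. Rep. Math. Phys. {\bf 61} (2008) 181--188.
\bibitem{MW} H. R. Morton and A. J. Wassermann, {\it A basis for the Birman--Wenzl algebra}. arXiv:1012.3116.
\bibitem{Mu} J. Murakami, {\it The Kauffman polynomial of links and representation theory}. Osaka J. Math. {\bf 24} (1987) 745--758.
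\bibitem{Mur} G. E. Murphy, {\it The idempotents of the symmetric group and Nakayama's conjecture}. J. Algebra {\bf 81} (1983) 258--265.
\bibitem{Na} M. Nazarov, {\it Young's orthogonal form for Brauer's centralizer algebra}. J. Algebra {\bf 182} (1996) 664--693.
\bibitem{OR} K. Orme\~no Bast\'ias and S. Ryom-Hansen, {\it Seminormal forms for the Temperley--Lieb algebra}. arXiv:2303.10682.
\bibitem{Ru} H. Rui, {\it A criterion on the semisimple Brauer algebras}. J. Combin. Theory Ser. A {\bf 111} (2005) 78--88.
\bibitem{RS1} H. Rui and M. Si, {\it Gram determinants and semisimplicity criteria for Birman--Wenzl algebras}. arXiv:math/0607266.
\bibitem{RS2} H. Rui and M. Si, {\it Blocks of Birman--Murakami--Wenzl algebras}. Int. Math. Res. Not. (2011).
\bibitem{RSo} H. Rui and L. Song, {\it Decomposition matrices of Birman--Murakami--Wenzl algebras}. arXiv:1411.3067.
\bibitem{Sh} A. Shalile, {\it Decomposition numbers of Brauer algebras in non-dividing characteristic}. J. Algebra {\bf 423} (2015).
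\bibitem{We} H. Wenzl, {\it Quantum groups and subfactors of type B, C and D}. Comm. Math. Phys. {\bf 133} (1990) 383--432.
\end{thebibliography}
\end{document}
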